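\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak V}
\newcommand{\hh}{\mathfrak W}
\newcommand{\vp}{\varphi}
\newcommand{\CQ}{\mathcal C_Q(\mathcal A)}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\len}{len}

\theoremstyle{definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Def}[subsection]{Definition}

\begin{document}
\title{Semisimple linked nets by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Esteves, Santos and Vital that a
locally finite exact linked net in a semisimple Abelian category is
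semisimple if and only if it has the intersection property at every vertex.
The proof is a count of lengths: the intersection property bounds the number
of generators of the net by its rank, which leaves no room for relations
among them.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Linked Nets $\cdot$ Quiver Representations
$\cdot$ Limit Linear Series

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short and self-contained proof of the
main theorem of Esteves, Santos and Vital in \cite{ESV1}, which identifies the
simple and the semisimple objects in a category of quiver representations
coming from degenerations of linear series. We prove the theorem in the
generality in which they state it.

When a variety degenerates to one with $n+1$ components, a linear series on it
has many limits, related by linear maps. Building on the limit linear series
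of Eisenbud and Harris \cite{EH} and Osserman \cite{O}, the authors of
\cite{ESV1} assemble these limits into a \emph{linked net} over a
\emph{$\Z^n$-quiver} $Q$. For curves with two components all the maps can be
diagonalized at once; see \cite[Lem.~2.3]{EH} and \cite[Lem.~2.3]{EO}. With
three components this can fail, by \cite[Ex.~10.2]{ESV1}. Decompositions of
such representations, when they exist, are a basic tool in the study of the
associated quiver Grassmannians, as in \cite{ESV2} and in work by He and Zhang
\cite{HZ}.

The theorem, \cite[Thm.~9.4 and Thm.~9.8]{ESV1}, concerns the category $\CQ$ of
locally finite exact linked nets over $Q$ with objects in a $k$-linear
semisimple Abelian category $\mathcal A$. The objects of such a net have a
common length, which we call its \emph{rank}. The theorem says that the simple
objects of $\CQ$ are the nets of rank $1$, and that the semisimple ones are
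the nets satisfying at every vertex a distributive law for kernels, the
\emph{intersection property}; see Theorem~\ref{main}.

The only earlier proof we know in this generality is the original one. It goes
by induction on the rank, dividing by a subnet of rank $1$. Its difficulty is
that the quotient must again be exact, be a linked net and have the
intersection property; see \cite{ESV1}, Prop.~6.8, Prop.~9.2 and Prop.~8.4,
which draw on Lem.~6.6 and Lem.~8.5 there. The summands of the quotient are
then lifted by means of a classification of binary nets, loc.~cit., Prop.~7.6.

We replace all these steps by a count. Let $g$ be the sum, over all vertices,
of the length of the object at the vertex modulo the images of the incoming
arrows. By Nakayama's lemma the net is generated by $g$ simple objects, each
contributing at most $1$ to the length at each vertex. So if $g$ is at most the
rank, the net is the direct sum of the subnets they generate; see
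Proposition~\ref{split}. The intersection property gives this bound on $g$
through a telescoping sum; see Proposition~\ref{count}. These two propositions
are the whole proof of the hard implication. They show as well that a net is
semisimple exactly when $g$ equals its rank, and that $n-1$ instances of the
intersection property at each vertex imply all the others.

The technique comes from Commutative Algebra. Up to scalars, a net behaves as a
graded module $M$ over $k[x_0,\dots,x_n]/(x_0\cdots x_n)$. Our observation is
that the intersection property makes $x_1,\dots,x_n$ a regular sequence on
$M/x_0M$. The count is then the classical computation of the Hilbert function
of a quotient by a regular sequence; see for instance Stanley \cite{St}. For
limit linear series, the closest work is by Mu\~noz \cite{M}, on curves of
compact type with three components. He proves an inequality for exact limit
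linear series, loc.~cit., Prop.~3.16, constructs independent sections under a
distributivity hypothesis, Prop.~3.20, and characterizes the simple limit
linear series among the exact ones. We claim no priority for a numerical
approach in that setting. In a similar vein, Burgos Gil and Mallick \cite{BM}
characterize when a multifiltered vector space has the same dimension as its
associated graded space. Finally, the definitions are those of \cite{ESV1}, and
our elementary lemmas have counterparts there. We point these out, but prove
everything we use.

Sections~\ref{quivers} and \ref{nets} recall the definitions. In
Section~\ref{generators} we discuss generators, and in Section~\ref{intprop} we
count them. Section~\ref{criterion} contains the theorem. In
Section~\ref{applications} we apply the count to nets generated by polygons and
to the example in \cite{ESV1}.

Throughout, $k$ is a field and $\mathcal A$ is a $k$-linear Abelian category
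whose objects are all finite direct sums of simple objects. Thus every
subobject has a complement, and every object $V$ has a finite length $\len V$.
We fix an integer $n\geq1$ and put $T:=\{0,\dots,n\}$. The standard basis of
$\Z^{n+1}$ is $e_0,\dots,e_n$. For $I\subseteq T$ we put $I^c:=T-I$ and
$e_I:=\sum_{i\in I}e_i$.

\section{\texorpdfstring{$\Z^n$}{Zn}-quivers}\label{quivers}

Let $Q$ be a quiver whose arrows are partitioned into \emph{types} indexed by
$T$. The \emph{type} of a path is the vector $\alpha\in\Z_{\geq0}^{n+1}$
counting its arrows of each type. Both the path and $\alpha$ are called
\emph{admissible} if $\alpha_i=0$ for some $i$.

\begin{Def}[{\cite[Def.~2.2]{ESV1}}]
We call $Q$ a \emph{$\Z^n$-quiver} if:
\begin{enumerate}
\item[(Q1)] Each vertex is the initial vertex of a unique arrow of each type.
\item[(Q2)] There is an admissible path from any vertex to any other.
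\item[(Q3)] The paths of type $e_T$ are circuits, called \emph{minimal
circuits}.
\item[(Q4)] Admissible paths with a common initial vertex have a common final
vertex exactly when their types agree.
\end{enumerate}
\end{Def}

Fix such a quiver $Q$. Following the arrows of type $i$ defines a self-map
$\sigma_i$ of the set of vertices. The $\sigma_i$ commute, by (Q4) if $n\geq2$
and by (Q3) if $n=1$, and their product is the identity by (Q3). Hence
$\Lambda:=\Z^{n+1}/\Z e_T$ acts on the vertices. Each element of $\Lambda$ has a
unique admissible representative, so the action is transitive by (Q2) and free
by (Q4).

We may thus identify the set of vertices with $\Lambda$, in such a way that a
path of type $\alpha$ leaving $v$ arrives at $v+\alpha$;
cf.~\cite[Prop.~2.4]{ESV1}. Notice that $e_{I^c}=-e_I$ in $\Lambda$, and that
$e_1,\dots,e_n$ form a basis of $\Lambda$.

\section{Linked nets}\label{nets}

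For a representation $\g$ of $Q$ in $\mathcal A$, we write $V_v$ for its object
at a vertex $v$ and $\vp_\gamma$ for the composition of its maps along a path
$\gamma$. The objects of a subrepresentation $\hh$, or \emph{subnet}, are
written $W_v$.

\begin{Def}[{\cite[Def.~4.1 and Def.~4.2]{ESV1}}]
We call $\g$ a \emph{linked net} if:
\begin{enumerate}
\item[(L1)] $\vp_\gamma$ is a scalar multiple of $\vp_\mu$ whenever $\mu$ is
admissible and has the same initial and final vertices as $\gamma$.
\item[(L2)] The maps along minimal circuits are zero.
\item[(L3)] $\Ker\vp_\gamma\cap\Ker\vp_\mu=0$ whenever $\gamma$ and $\mu$ are
admissible, start at the same vertex and share no arrow type.
\end{enumerate}
It is \emph{locally finite} if, for each vertex $v$, the maps along all
sufficiently long paths arriving at $v$ are zero.
\end{Def}

Let $\g$ be a linked net. Exchanging the types of two consecutive arrows of a
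path changes the associated map only by a nonzero scalar. Indeed, if $n\geq2$
the two paths of length $2$ involved are admissible, so by (L1) each of their
maps is a multiple of the other. If $n=1$ and the types differ, both maps vanish
by (L2). Hence the paths of type $\alpha$ leaving $v$ define a map
$$
x^\alpha\colon V_v\longrightarrow V_{v+\alpha}
$$
up to a nonzero scalar. We ignore these scalars, as they affect neither images
nor kernels. We write $x_I:=x^{e_I}$ and $x_i:=x^{e_i}$. Then
$x^\alpha x^\beta=x^{\alpha+\beta}$, $x_\emptyset=\mathrm{id}$ and $x_T=0$. Put
$$
K_I(v):=\Ker\big(x_I\colon V_v\to V_{v+e_I}\big).
$$

\begin{Def}[{\cite[Def.~4.4 and Def.~9.7]{ESV1}}]
A linked net $\g$ is \emph{exact} if
\begin{equation}\label{exact}
K_{I^c}(v)=x_IV_{v-e_I}\quad\text{for each vertex $v$ and each }I\subseteq T.
\end{equation}
(For $I=\emptyset$ and $I=T$ this is automatic.) The locally finite exact linked
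nets, with the morphisms of representations, form the category $\CQ$.
\end{Def}

As in \cite{ESV1}, a net is \emph{simple in $\CQ$} if it is nonzero and no
nonzero proper subnet of it lies in $\CQ$. It is \emph{semisimple in $\CQ$} if it
is a finite direct sum of such nets.

A subnet of a locally finite linked net is clearly a locally finite linked net.
Since kernels and images respect direct sums, a direct summand of a net in $\CQ$
is also exact, and thus lies in $\CQ$.

If $\g$ is exact and $w=v+e_i$, then each of the maps $x_i\colon V_v\to V_w$ and
$x_{\{i\}^c}\colon V_w\to V_v$ has as kernel the image of the other, so
$$
\len V_v=\len(x_iV_v)+\len(x_{\{i\}^c}V_w)=\len V_w.
$$
Thus all the $V_v$ have the same length, the \emph{rank} of $\g$;
cf.~\cite[Prop.~9.3]{ESV1}.

\section{Generators of linked nets}\label{generators}

Let $\g$ be a linked net. A subobject $S\subseteq V_u$ generates a subnet
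$\langle S\rangle$ which, by (L1), is given by
$$
\langle S\rangle_{u+\alpha}=x^\alpha S\quad\text{for each admissible }\alpha.
$$
In particular, if $S$ is simple then each $\langle S\rangle_v$ is simple or zero.

\begin{Def}
For each vertex $v$ and each $j\in T$, put
$$
R_j(v):=\sum_{i=0}^jx_iV_{v-e_i}\subseteq V_v
\quad\text{and}\quad
h_j(v):=\len\big(V_v/R_j(v)\big).
$$
The \emph{number of generators} of $\g$ is
$g(\g):=\sum_{v}h_n(v)\in\Z_{\geq0}\cup\{\infty\}$.
\end{Def}

Thus $R_n(v)$ is the sum of the images of all the arrows arriving at $v$. The
following is Nakayama's lemma; cf.~\cite[Lem.~7.5]{ESV1}.

\begin{Lem}\label{nakayama}
Let $\hh$ be a subnet of a locally finite linked net $\g$. If $V_v=W_v+R_n(v)$
for every vertex $v$, then $\hh=\g$.
\end{Lem}

\begin{proof}
Substituting the hypothesis into itself gives, for each $d\geq1$,
$$
V_v=W_v+\sum_\gamma\Ima\vp_\gamma,
$$
where $\gamma$ runs through the paths of length $d$ arriving at $v$. For $d$
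large these $\vp_\gamma$ are zero.
\end{proof}

\begin{proposition}\label{split}
Let $\g$ be a net in $\CQ$ of rank $r$. If $g(\g)\leq r$, then $g(\g)=r$ and $\g$
is a direct sum of $r$ nets in $\CQ$ of rank $1$.
\end{proposition}

\begin{proof}
For each vertex $v$, choose a complement to $R_n(v)$ in $V_v$ and write it as a
direct sum of $h_n(v)$ simple objects. This gives $g:=g(\g)$ simple objects
$S_1,\dots,S_g$ in all. By Lemma~\ref{nakayama}, the natural map
$$
\langle S_1\rangle\oplus\cdots\oplus\langle S_g\rangle\longrightarrow\g
$$
is an epimorphism at each vertex. There its source has length at most $g\leq r$,
while its target has length $r$. Hence $g=r$, each $\langle S_s\rangle_v$ is
simple, and the map is an isomorphism. The $\langle S_s\rangle$ lie in $\CQ$
because they are direct summands of $\g$.
\end{proof}

The next lemma serves only to identify the simple objects of $\CQ$;
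cf.~\cite[Prop.~7.6 and Lem.~7.7]{ESV1}.

\begin{Lem}\label{rankone}
Each nonzero net $\g$ in $\CQ$ has a subnet in $\CQ$ of rank $1$.
\end{Lem}

\begin{proof}
Lemma~\ref{nakayama}, applied to the zero subnet, gives a vertex $u$ with
$R_n(u)\neq V_u$. Choose a simple $S\subseteq V_u$ not contained in $R_n(u)$, and
put $\hh:=\langle S\rangle$.

Let $v=u+\alpha$ be any vertex, with $\alpha$ admissible. Choose $i$ with
$\alpha_i=0$ and put $S':=x_{\{i\}^c}S$. Then $S'\neq0$, because
$K_{\{i\}^c}(u)=x_iV_{u-e_i}\subseteq R_n(u)$. As $x_iS'=0$, it follows from (L3)
that $x^\alpha S'\neq0$. But $x^\alpha S'=x_{\{i\}^c}W_v$. So $W_v$ is nonzero,
hence simple.

To prove that $\hh$ is exact, let $I\subseteq T$ and $w:=v+e_I$, and consider
$$
x_I\colon W_v\to W_w\quad\text{and}\quad x_{I^c}\colon W_w\to W_v.
$$
If $\alpha+e_I$ is admissible, then $W_w=x_Ix^\alpha S=x_IW_v$. If not, then
$\beta:=\alpha-e_{I^c}$ has nonnegative entries and is admissible, and
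$w=u+\beta$, so $W_v=x_{I^c}x^\beta S=x_{I^c}W_w$. In either case one of the two
maps is an epimorphism of simple objects, thus an isomorphism. The other is then
zero, as $x_T=0$. So the kernel of each is the image of the other.
\end{proof}

\section{The intersection property}\label{intprop}

\begin{Def}[{\cite[Def.~8.2]{ESV1}}]
A linked net has the \emph{intersection property} at a vertex $v$ if, for all
$I_0,\dots,I_m\subseteq T$,
\begin{equation}\label{IP}
\Big(\sum_{s=1}^mK_{I_s}(v)\Big)\cap K_{I_0}(v)=\sum_{s=1}^mK_{I_s\cap I_0}(v).
\end{equation}
\end{Def}

\begin{Lem}[{cf.~\cite[Lem.~8.1 and Prop.~9.1]{ESV1}}]\label{easy}
In a linked net, \eqref{IP} holds if $m=1$ or if $V_v$ is simple.
\end{Lem}

\begin{proof}
For $m=1$ the claim is that $K_I(v)\cap K_J(v)=K_{I\cap J}(v)$ for all $I$ and
$J$. This is clear if $I$ or $J$ is $T$. Otherwise put $w:=v+e_{I\cap J}$. The
left-hand side is the preimage under $x_{I\cap J}$ of
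$K_{I-J}(w)\cap K_{J-I}(w)$, which is zero by (L3), proving the claim.

Therefore the right-hand side of \eqref{IP} equals
$\sum_s\big(K_{I_s}(v)\cap K_{I_0}(v)\big)$ for any $m$. If $V_v$ is simple, then
$K_{I_0}(v)$ is $0$ or $V_v$, and \eqref{IP} follows.
\end{proof}

\begin{proposition}\label{count}
Let $\g$ be an exact linked net of rank $r$ with the intersection property at
every vertex. Then $g(\g)\leq r$.
\end{proposition}

\begin{proof}
Fix a vertex $v$ and $j\in\{1,\dots,n\}$, and put $u:=v-e_j$. Apply \eqref{IP} to
$I_0=\{j\}^c$ and the sets $\{0\}^c,\dots,\{j-1\}^c$. Since
$\{i\}^c\cap\{j\}^c=\{i,j\}^c$, exactness \eqref{exact} turns it into
\begin{equation}\label{regular}
R_{j-1}(v)\cap x_jV_u=\sum_{i<j}x_jx_iV_{u-e_i}=x_jR_{j-1}(u).
\end{equation}
By exactness again, the kernel of $x_j\colon V_u\to V_v$ is $x_{\{j\}^c}V_v$. As
$0\in\{j\}^c$, this kernel lies in $x_0V_{u-e_0}$, and so in $R_{j-1}(u)$. Since
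$R_j(v)=R_{j-1}(v)+x_jV_u$, we obtain
$$
\frac{R_j(v)}{R_{j-1}(v)}\cong\frac{x_jV_u}{R_{j-1}(v)\cap x_jV_u}
=\frac{x_jV_u}{x_jR_{j-1}(u)}\cong\frac{V_u}{R_{j-1}(u)}.
$$
Taking lengths,
$$
h_{j-1}(v)=h_j(v)+h_{j-1}(v-e_j).
$$

This holds at every vertex. Iterating it, and using that $h_{j-1}\geq0$, we get
$$
h_{j-1}(v)\geq\sum_{t\geq0}h_j(v-te_j).
$$
Applying these inequalities for $j=1,\dots,n$ in turn,
$$
r\geq h_0(v)\geq\sum_{t_1,\dots,t_n\geq0}h_n(v-t_1e_1-\cdots-t_ne_n).
$$
Now take $v=N(e_1+\cdots+e_n)$. The last sum runs once through each vertex whose
coordinates in the basis $e_1,\dots,e_n$ of $\Lambda$ are all at most $N$.
Letting $N\to\infty$ gives $r\geq g(\g)$.
\end{proof}

\section{The criterion for semisimpleness}\label{criterion}

\begin{theorem}\label{main}
Let $\g$ be a locally finite exact linked net of rank $r$ over a $\Z^n$-quiver
$Q$, with objects in a $k$-linear semisimple Abelian category $\mathcal A$. Then
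$\g$ is simple in $\CQ$ if and only if $r=1$, that is, if and only if every $V_v$
is simple. Furthermore, the following statements are equivalent:
\begin{enumerate}
\item $\g$ is semisimple in $\CQ$.
\item $\g$ has the intersection property at every vertex.
\item $g(\g)=r$.
\end{enumerate}
\end{theorem}

\begin{proof}
A nonzero subnet lying in $\CQ$ has positive rank, so it is nonzero at every
vertex. If $r=1$ it is thus all of $\g$. Conversely, if $\g$ is simple in $\CQ$,
it equals the subnet given by Lemma~\ref{rankone}, and so $r=1$.

Hence (1) means that $\g$ is a finite direct sum of nets in $\CQ$ of rank $1$.
These have the intersection property everywhere by Lemma~\ref{easy}, and both
sides of \eqref{IP} are computed summand by summand. So (1) implies (2). If (2)
holds, then $g(\g)\leq r$ by Proposition~\ref{count}, and (3) follows from
Proposition~\ref{split}. Finally, (3) implies (1), again by
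Proposition~\ref{split}.
\end{proof}

\section{Applications}\label{applications}

\begin{Cor}
A net in $\CQ$ is semisimple if and only if \eqref{regular} holds at every vertex
for $j=2,\dots,n$. In particular, for $n=1$ every net in $\CQ$ is semisimple, and
for $n=2$ there is a single equality to check at each vertex.
\end{Cor}

\begin{proof}
The equalities \eqref{regular} are instances of the intersection property, so
they are necessary. They are the only instances used in the proof of
Proposition~\ref{count}, and the one for $j=1$ always holds by Lemma~\ref{easy}.
So they are sufficient, by Proposition~\ref{split}.
\end{proof}

A net is \emph{generated} by a set of vertices $H$ if each $V_v$ is the sum of the
images of the maps along the paths from $H$ to $v$. A \emph{polygon} is a
nonempty set of vertices lying on a minimal circuit. The next result is
\cite[Prop.~10.1]{ESV1}, which is used in \cite{ESV2} for the local study of
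linked projective spaces. Counting proves it without the intersection property.

\begin{proposition}
An exact linked net $\g$ generated by a polygon is a semisimple object of $\CQ$.
\end{proposition}

\begin{proof}
Renumbering the types, we may assume that $\g$ is generated by vertices
$w_0,\dots,w_n$ with $w_{i+1}=w_i+e_i$ for each $i\in T$, where $w_{n+1}:=w_0$.

Let $\mu$ be a path arriving at a vertex $v$ and longer than the admissible paths
from the $w_i$ to $v$. If $\gamma$ goes from some $w_i$ to the initial vertex of
$\mu$, then $\mu\gamma$ is not admissible, so $\vp_{\mu}\vp_{\gamma}$ factors
through $x_T=0$. Hence $\vp_\mu=0$, and $\g$ is locally finite.

Put $U_i:=x_{\{i,\dots,n\}}V_{w_i}\subseteq V_{w_0}$ for $i=0,\dots,n+1$, so that
$U_0=0$ and $U_{n+1}=V_{w_0}$. For $i\in T$, the epimorphism
$x_{\{i+1,\dots,n\}}\colon V_{w_{i+1}}\to U_{i+1}$ takes $x_iV_{w_i}$ onto $U_i$.
Its kernel is $x_{\{0,\dots,i\}}V_{w_0}$, which lies in $x_iV_{w_i}$. Thus
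$$
h_n(w_{i+1})\leq\len\big(V_{w_{i+1}}/x_iV_{w_i}\big)=\len U_{i+1}-\len U_i.
$$
As $h_n$ vanishes away from the $w_i$, summing gives $g(\g)\leq\len V_{w_0}$.
Proposition~\ref{split} finishes the proof.
\end{proof}

\begin{Exa}
Consider the net of rank $2$ in \cite[Ex.~10.2]{ESV1}, which arises from a pencil
of cubics. At each of the vertices labeled $(4,1,1)$, $(1,4,1)$ and $(1,1,4)$
there, one incoming map is zero and the other two are given by the same matrix of
rank $1$. So $h_2=1$ at these three vertices and $g\geq3>2$. By
Theorem~\ref{main}, the net is not semisimple.
\end{Exa}

\begin{thebibliography}{9}

\bibitem{BM} J.~I.~Burgos Gil and V.~M.~Mallick, \emph{Multifiltrations},
arXiv:1808.10162.

\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic
theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem{EO} E.~Esteves and B.~Osserman, \emph{Abel maps and limit linear
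series}, Rend. Circ. Mat. Palermo \textbf{62} (2013), 79--95.

\bibitem{ESV1} E.~Esteves, R.~Santos and E.~Vital, \emph{Quiver representations
arising from degenerations of linear series, I}, arXiv:2112.00105. (Statement
numbers refer to the arXiv version.)

\bibitem{ESV2} E.~Esteves, R.~Santos and E.~Vital, \emph{Quiver representations
arising from degenerations of linear series, II}, arXiv:2112.00514.

\bibitem{HZ} X.~He and N.~Zhang, \emph{Degenerations of Grassmannians via lattice
configurations II}, arXiv:2305.00158.

\bibitem{M} G.~A.~Mu\~noz M\'arquez, \emph{Simple limit linear series for curves
of compact type with three irreducible components}, arXiv:2408.15262.

\bibitem{O} B.~Osserman, \emph{A limit linear series moduli scheme}, Ann. Inst.
Fourier \textbf{56} (2006), 1165--1205.

\bibitem{St} R.~P.~Stanley, \emph{Hilbert functions of graded algebras}, Adv.
Math. \textbf{28} (1978), 57--83.

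\end{thebibliography}

\end{document}
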